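\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Het}{H_{\mathrm{\acute et}}}
\newcommand{\pairing}[2]{\langle #1,#2 \rangle}
\newcommand{\rationalto}{\dashrightarrow}

\title[Residues, monodromy and automorphisms of K3 surfaces]
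{Residues, monodromy and degeneration of K3 surfaces with non-symplectic automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Matsumoto:
the automorphisms of a K3 surface with a singular Kulikov fiber act on its $2$-form through a group of order $1,2,3,4$ or $6$,
and of order at most $2$ if the fiber is of Type III.
In equal characteristic the proof is a computation of residues, which also covers the previously excluded characteristic $2$.
In mixed characteristic it is a congruence read off from the $l$-adic monodromy operator, for varying $l$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Henselian discrete valuation ring $\cO_K$, and write $K$ and $k$ for its fraction field and residue field.
A Kulikov model of a K3 surface $X$ over $K$ is a proper strictly semistable model with trivial relative canonical sheaf.
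Its special fiber is a smooth surface (Type I), a chain of surfaces meeting along elliptic curves (Type II),
or a union of rational surfaces whose dual complex is a sphere (Type III).
Section \ref{sec:Kulikov} has the precise statements.

The group $\Aut_K(X)$ acts on the line $H^0(X,\Omega^2_{X/K})$ by a character $\rho \colon \Aut_K(X) \to K^*$ with finite image.
Our purpose is to give a simple proof of the following theorem,
which is due to Matsumoto \cite[Theorem 1.1]{Mat16} when $\charac K \neq 2$.

\begin{thm} \label{thm:main}
Let $X$ be a K3 surface over $K$ that has a Kulikov model $\cX$, with special fiber $X_0$, and put $m = \lvert \Image \rho \rvert$.
The characteristics of $K$ and $k$ are arbitrary.

\textup{(1)} If $X_0$ is not of Type I, then $m \in \{1,2,3,4,6\}$.

\textup{(2)} If $X_0$ is of Type III, then $m \in \{1,2\}$.
\end{thm}

Neither list can be shortened \cite[Section 7.1]{Mat16}.

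Here is the idea. Suppose that $X_0$ is singular and that $\zeta = \rho(g)$ has order $m$.
The residues of the $2$-form along the double curves of $X_0$ give, up to isomorphism, a single curve with a $1$-form:
an elliptic curve with an invariant form in Type II, and $(\bP^1, c\,dt/t)$ in Type III.
The automorphism $g$ shows that multiplying this $1$-form by the reduction of $\zeta$ does not change its isomorphism class (Proposition \ref{prop:residue}).
This proves the theorem if $\charac K = \charac k$.
In mixed characteristic, $g$ acts with determinant $1$ on the image of the $l$-adic monodromy operator, which is a plane.
This forces $l \equiv \pm 1 \pmod m$ for almost all primes $l$ (Proposition \ref{prop:congruence}),
so that $(\bZ/m\bZ)^* = \{\pm 1\}$.

\medskip

Matsumoto's proof rests on his theorem that correspondences act rationally on the graded quotients of the weight filtration \cite[Theorem 3.3 and Corollary 3.5]{Mat16},
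which builds on Saito's action of correspondences on the weight spectral sequence \cite{Sai03}.
For $\charac K > 0$ he also distinguishes cases by the height of $X$,
and uses a theorem of Rudakov--Zink--Shafarevich \cite{RZS82} and the lifting theorems of Lieblich--Maulik \cite{LM18} and Jang \cite{Jan16}.
We need none of these.
What we keep from his proof is the classification of the special fibers and, in mixed characteristic only,
the use of the weight spectral sequence (here just to compute the ranks of the monodromy operator and its square) and of the Lefschetz $(1,1)$-theorem.

For complex families and automorphisms of finite order, Alexeev--Engel--Han \cite[Section 3]{AEH21} gave a short proof
by letting the automorphism act on an isotropic sublattice of $H^2(X_t,\bZ)$ determined by the monodromy.
That argument does not apply when $\charac k > 0$. In our mixed characteristic proof, varying $l$ takes the place of this sublattice.
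Our residue argument adapts ideas of Koll\'ar \cite{Kol11} and Filipazzi--Mauri--Moraga \cite{FMM22} from characteristic $0$; see Remark \ref{rem:sources}.

\medskip

In Section \ref{sec:application} we apply the same plane to prove the mixed characteristic case of
Matsumoto's conjecture on Hodge endomorphism fields \cite[Conjecture 1.2]{Mat16}.
That section is not needed for Theorem \ref{thm:main}.

\section{Kulikov models and $2$-forms of K3 surfaces} \label{sec:Kulikov}

The finiteness of $\Image \rho$ is known \cite[Lemma 2.1]{Mat16}.
We give a proof that needs no lifting.

\begin{lem} \label{lem:finite}
For a K3 surface $X$ over any field, $\Image \rho$ is finite, hence cyclic.
\end{lem}

\begin{proof}
It suffices to show that each $\rho(g)$ is a root of unity of degree at most $22$ over the prime field.
In characteristic $0$ we may assume that $(X,g)$ is defined over $\bC$.
Then $\rho(g)$ is a root of unity by Ueno \cite[Theorem 14.10]{Uen75}, and it is an eigenvalue of $g^*$ on $H^2(X,\bZ) \cong \bZ^{22}$.

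In characteristic $p$ we may assume that the field is algebraically closed.
Then $H^2_{\mathrm{crys}}(X/W)$ is free of rank $22$, and its reduction modulo $p$ is $H^2_{\mathrm{dR}}(X)$,
which contains $H^0(X,\Omega^2)$ \cite[Proposition 1.1]{Del81}.
Since $g^*$ commutes with the semilinear Frobenius, which is an isogeny, its characteristic polynomial has coefficients in $\bZ_p$.
The reduction of this polynomial vanishes at $\rho(g)$.
\end{proof}

\begin{defn}
A \emph{Kulikov model} of a K3 surface $X$ over $K$ is a regular algebraic space $\cX$, proper and flat over $\cO_K$ with generic fiber $X$,
such that $\omega_{\cX/\cO_K}$ is trivial and the special fiber $X_0$ is a scheme and a simple normal crossing divisor
(reduced, with all strata smooth over $k$).
\end{defn}

\begin{thm} \label{thm:types}
The surface $X_0 \otimes_k \overline k$ has one of the following forms.
\begin{description}
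\item[Type I] It is a smooth K3 surface.
\item[Type II] It is a chain of surfaces $Z_1, \dots, Z_n$ with $n \geq 2$.
Consecutive members meet in an elliptic curve, and other pairs are disjoint.
The two ends are rational, and each inner member is birational to a $\bP^1$-bundle over an elliptic curve.
\item[Type III] Its components and double curves are rational, and its dual complex triangulates the sphere $S^2$.
\end{description}
\end{thm}

This is due to Kulikov \cite[Theorem II]{Kul77} for $\charac k = 0$ and to Nakkajima \cite[Proposition 3.4]{Nakk00} for $\charac k > 0$.

Let $\pi$ be a uniformizer of $\cO_K$.
There is a complete discrete valuation ring over $\cO_K$ with uniformizer $\pi$ and residue field $\overline k$.
Base change to it gives a Kulikov model of the same type and replaces $m$ by a multiple.
Both lists in Theorem \ref{thm:main} are closed under taking divisors.
So \emph{from now on we assume that $\cO_K$ is complete, that $k$ is algebraically closed, and that $X_0$ is of Type II or III}.

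\section{Action of automorphisms on residues} \label{sec:residue}

There is no assumption on the characteristics in this section.
If a $2$-form on a smooth surface has a simple pole along a smooth curve $D = (x = 0)$,
its residue is the rational $1$-form on $D$ given by $\Res_D(\frac{dx}{x} \wedge \beta) = \beta|_D$.
By a \emph{pair} we mean a smooth proper curve over $k$ together with a rational $1$-form.

Fix a generator $\omega$ of $\omega_{\cX/\cO_K}$.
On each component $Z$ of $X_0$ it restricts to a rational $2$-form $\omega_Z$.
\'Etale locally at a singular point of $X_0$, the model is one of the following hypersurfaces in $\bA^3_{\cO_K}$,
and $\omega$ is as shown, with $f$ a unit:
\begin{align}
xy &= \pi, & \omega &= f\,\frac{dx}{x} \wedge dz = -f\,\frac{dy}{y} \wedge dz; \label{eq:double} \\
xyz &= \pi, & \omega &= f\,\frac{dx}{x} \wedge \frac{dy}{y} = f\,\frac{dy}{y} \wedge \frac{dz}{z} = f\,\frac{dz}{z} \wedge \frac{dx}{x}. \label{eq:triple}
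\end{align}
Thus $\omega_Z$ has simple poles along the double curves lying on $Z$, and no other zeros or poles.
The two components through a double curve $D$ give opposite residues $\pm \eta_D$ on it.
The form $\eta_D$ is nonzero and regular away from the triple points.
At a triple point $P$ it has a simple pole with residue $\pm f(P)$.

\begin{lem} \label{lem:pair}
All the pairs $(D, \pm\eta_D)$ are isomorphic to a single pair $(C,\eta)$.
In Type II this is an elliptic curve with a nonzero regular form.
In Type III it is $(\bP^1, c\,dt/t)$ for some $c \in k^*$.
\end{lem}

\begin{proof}
Signs do not matter, because $[-1]$ on an elliptic curve and $t \mapsto t^{-1}$ on $\bP^1$ negate the forms in question.

In Type III each double curve contains exactly two triple points, so $\eta_D = c_D\,dt/t$ for a suitable coordinate $t$.
By \eqref{eq:triple}, the constants $c_D$ of the three curves through a triple point agree up to sign.
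Any two triangles of the sphere are joined by a chain of triangles with common edges, so all the $c_D$ agree up to sign.

In Type II it suffices to compare the two double curves $D, D'$ on an inner component $Z$.
Let $q \colon Z \to B$ be the ruling over an elliptic curve.
Its fibers have rational components, so $D$ and $D'$ dominate $B$.
Write $\omega_Z = \theta \wedge q^*\beta$, where $\beta$ is a nonzero $1$-form on $B$ and $\theta$ is a $1$-form on the generic fiber $\bP^1_{k(B)}$.
The divisor of $\theta$ is $-D-D'$ and has degree $-2$.
Hence $D$ and $D'$ are sections of $q$, and $\theta = a\,dt/t$ for some $a \in k(B)^*$ and some coordinate $t$ on the generic fiber.
So $q$ identifies both pairs with $(B, \pm a\beta)$.
\end{proof}

\begin{lem} \label{lem:blowup}
Let $S \to Z$ be a sequence of point blow-ups of a component $Z$.
Then every polar curve $D \subset S$ of $\omega_Z$ is a simple pole, and $(D, \Res_D \omega_Z) \cong (C,\eta)$.
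\end{lem}

\begin{proof}
We use induction on the number of blow-ups, showing at the same time that each closed point $P \in S$ is of one of two kinds:
\begin{itemize}
\item[(a)] near $P$ the polar divisor is smooth or empty;
\item[(b)] (Type III only) $\omega_Z = f\,\frac{dx}{x} \wedge \frac{dy}{y}$ in \'etale coordinates centered at $P$, with $f$ regular and $f(P) = \pm c$.
\end{itemize}
For $S = Z$ this follows from \eqref{eq:double}, \eqref{eq:triple} and Lemma \ref{lem:pair}.
Strict transforms keep their residues, so only the exceptional curve has to be examined.

In case (a) we can write $\omega_Z = f\,x^{-1} dx \wedge dy$ with $f$ regular.
Both $x$ and $dx \wedge dy$ vanish to order $1$ along the exceptional curve.
So this curve is not a pole, and all its points are of kind (a).
In case (b), put $t = y/x$.
Then $\omega_Z = f\,\frac{dx}{x} \wedge \frac{dt}{t}$, and symmetrically in the other chart.
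So the exceptional curve is a simple pole with residue $\pm c\,dt/t$.
Its points $t = 0, \infty$ are of kind (b), and the others are of kind (a).
\end{proof}

Let $g \in \Aut_K(X)$.
The root of unity $\zeta = \rho(g)$ lies in $\cO_K^*$; let $\overline\zeta \in k^*$ be its reduction.
Although $g$ need not extend to $\cX$, it does so in codimension $1$.
This is a standard property of minimal models, and here it has a direct proof.

\begin{lem} \label{lem:extend}
For each component $Z$ of $X_0$ there are a component $Z'$ and a birational map $h \colon Z \rationalto Z'$ over $k$
with $h^*\omega_{Z'} = \overline\zeta\,\omega_Z$.
\end{lem}

\begin{proof}
Let $\xi$ be the generic point of $Z$.
It has codimension $1$ in the separated space $\cX$, so $\cX$ is a scheme near $\xi$ \cite[Tag 0ADD]{Stacks}.
The ring $\cO_{\cX,\xi}$ is a discrete valuation ring with uniformizer $\pi$.
By the valuative criterion of properness, $g$ extends to a morphism $\tilde g$ from a neighborhood of $\xi$ to $\cX$.

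At a singular point of $X_0$, the function $\pi$ lies in the square of the maximal ideal, by \eqref{eq:double} and \eqref{eq:triple}.
At $\xi$ it does not.
Hence $\cX$ is smooth over $\cO_K$ at $\tilde g(\xi)$ as well as at $\xi$, and $\omega$ generates $\Omega^2_{\cX/\cO_K}$ at both points.
The equality $\tilde g^*\omega = \zeta\omega$ now says that the Jacobian of $\tilde g$ is a unit at $\xi$.
So $\tilde g$ is \'etale there, and $\xi' = \tilde g(\xi)$ is the generic point of a component $Z'$.
The local homomorphism $\cO_{\cX,\xi'} \to \cO_{\cX,\xi}$ of discrete valuation rings is an isomorphism, because it is one on fraction fields.
Its reduction modulo $\pi$ gives $h$.
\end{proof}

\begin{prop} \label{prop:residue}
In Type II we have $\overline\zeta{}^4 = 1$ or $\overline\zeta{}^6 = 1$.
In Type III we have $\overline\zeta = \pm 1$.
\end{prop}

\begin{proof}
Take $h$ as in Lemma \ref{lem:extend}, and point blow-ups $S \to Z$ that turn it into a morphism $S \to Z'$.
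Let $D'$ be a double curve on $Z'$ and $D \subset S$ its strict transform.
The morphism $S \to Z'$ is an isomorphism at the generic point of $D$, so $D$ is a pole of $\omega_Z$.
Lemmas \ref{lem:pair} and \ref{lem:blowup} give
\[
(C,\eta) \cong (D', \Res_{D'}\omega_{Z'}) \cong (D, \overline\zeta \Res_D \omega_Z) \cong (C, \overline\zeta\eta).
\]
In Type III, comparing residues at the poles gives $\overline\zeta c = \pm c$.
In Type II, we have found an automorphism $u$ of the curve $C$ with $u^*\eta = \overline\zeta\eta$.
Translations fix $\eta$, so we may assume that $u$ fixes the origin.
In every characteristic, such an automorphism of an elliptic curve has order $1$, $2$, $3$, $4$ or $6$.
\end{proof}

\begin{rem} \label{rem:sources}
Lemmas \ref{lem:pair} and \ref{lem:blowup} are an elementary analogue, valid in all characteristics,
of Koll\'ar's results on $\bP^1$-linking of minimal log canonical centers and on their Poincar\'e residues \cite[Theorem 10 and Proposition 14]{Kol11}.
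Following a suggestion of Koll\'ar, Filipazzi--Mauri--Moraga \cite[Section 5]{FMM22} used residues at points
to bound the index of log Calabi--Yau pairs of coregularity $0$.
Their paper contains generalizations of Theorem \ref{thm:main}(2) to higher dimension, for finite groups in equal characteristic $0$.
\end{rem}

\section{Action of automorphisms on the image of the monodromy} \label{sec:monodromy}

In this section $\charac K = 0$, $\charac k = p > 0$, and $l$ is a prime different from $p$.
Since $K$ contains all roots of unity of $l$-power order, we omit Tate twists.
Put $H = \Het^2(X_{\overline K},\bQ_l)$, with its cup product $\pairing{\ }{\ }$.
Choose $\sigma \in \Gal(\overline K/K)$ mapping to a generator of the tame quotient $\bZ_l(1)$.
Let $X_0^{(0)}$, $X_0^{(1)}$, $X_0^{(2)}$ be the disjoint unions of the components, the double curves and the triple points of $X_0$,
and let $X_0^{(a)} = \emptyset$ for $a > 2$.

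\begin{thm} \label{thm:wss}
There is a spectral sequence
\[
E_1^{a,b} = \bigoplus_{i \geq \max\{0,-a\}} \Het^{b-2i}(X_0^{(a+2i)},\bQ_l) \Rightarrow \Het^{a+b}(X_{\overline K},\bQ_l),
\]
with $E_2 = E_\infty$.
Let $0 = W_{-1} \subset \dots \subset W_4 = H$ be the resulting filtration, with $\gr^W_j = E_2^{2-j,j}$.
Then $(\sigma - 1)W_j \subset W_{j-2}$, and $(\sigma-1)^r$ induces an isomorphism $\gr^W_{2+r} \to \gr^W_{2-r}$ for $r = 1,2$.
\end{thm}

For schemes this is due to Rapoport--Zink \cite[S\"atze 2.10 and 2.13]{RZ82} and Nakayama \cite{Naka00}.
For algebraic spaces it is \cite[Proposition 2.3]{Mat15}.
We will not need any action of automorphisms on the spectral sequence.

In particular $\sigma$ is a unipotent isometry of $H$.
The \emph{monodromy operator} $N = \log \sigma$ therefore satisfies $\pairing{Nx}{y} = -\pairing{x}{Ny}$.
It kills divisor classes, since each of them is fixed by a power of $\sigma$.
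Put $V = \Image N$.
As $N$ is skew, the formula
\[
\psi(Nx,Ny) = \pairing{x}{Ny}
\]
gives a well-defined nondegenerate alternating form on $V$.

\begin{lem} \label{lem:rank}
We have $\dim V = 2$. In Type III, $\Image N^2$ is a line in $V$.
\end{lem}

\begin{proof}
Since $\Het^1(X_{\overline K},\bQ_l) = 0$, we have $E_2^{1,0} = E_2^{0,1} = 0$.
Let $\chi$ be the Euler number of the dual complex of $X_0$.
The Euler characteristics of the rows $b = 0$ and $b = 1$ give
\[
\dim \gr^W_0 = \chi - 1, \qquad \dim \gr^W_1 = b_1(X_0^{(1)}) - b_1(X_0^{(0)}).
\]
Note that $N$ and $\sigma - 1$ induce the same maps $\gr^W_j \to \gr^W_{j-2}$.

In Type II the two dimensions are $0$ and $2(n-1) - 2(n-2) = 2$.
So $H = W_3$, and $V = W_1$ is a plane.
In Type III they are $1$ and $0$.
So $H = \bQ_l x \oplus W_2$ for some $x$, and $NW_2 \subset W_0 = \bQ_l N^2x \neq 0$.
Hence $Nx$ and $N^2x$ form a basis of $V$, and $\Image N^2 = W_0$.
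\end{proof}

\begin{prop} \label{prop:congruence}
Let $g \in \Aut_K(X)$ be such that $\rho(g)$ has order $m$, and suppose $l \nmid pm$.
Then $l \equiv \pm 1 \pmod m$. In Type III, $l \equiv 1 \pmod m$.
\end{prop}

\begin{proof}
Descend $(X,g)$ to a finitely generated subfield $F \subset K$ and embed $\overline F$ in $\bC$.
The comparison isomorphism $H \cong H^2(X_\bC,\bQ) \otimes \bQ_l$ respects $g^*$ and the span of the divisor classes.
Let $\Phi_m$ be the $m$-th cyclotomic polynomial.
The operator $\Phi_m(g^*)$ kills $H^{2,0}$ and $H^{0,2}$, so it takes rational classes to rational $(1,1)$-classes.
By the Lefschetz $(1,1)$-theorem its image lies in the span of the divisor classes.
Therefore $N\Phi_m(g^*) = 0$.

Since $g$ is defined over $K$, the isometry $g^*$ commutes with $N$.
Hence it preserves $V$ and $\psi$, and $\Phi_m(g^*) = 0$ on $V$.
A linear map of a plane that preserves a nonzero alternating form has determinant $1$.
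So the eigenvalues of $g^*$ on $V$ are $\lambda$ and $\lambda^{-1}$, where $\lambda \in \overline{\bQ}_l$ is a primitive $m$-th root of unity.

The Frobenius automorphism of the unramified extension $\bQ_l(\lambda)/\bQ_l$ sends $\lambda$ to $\lambda^l$ and permutes the eigenvalues.
Thus $\lambda^l = \lambda^{\pm 1}$.
In Type III, $g^*$ preserves the line $\Image N^2$, so $\lambda \in \bQ_l$ and $\lambda^l = \lambda$.
\end{proof}

\begin{rem}
Lemma \ref{lem:rank} is well known; over $\bC$ it is contained in the formula for $N$ given by Friedman--Scattone \cite{FS86}.
The first paragraph of the last proof is a form of Matsumoto's argument in \cite[Lemmas 2.3 and 5.1]{Mat16}.
Bounding finite groups by varying an auxiliary prime is a method that goes back to Minkowski (see \cite{Ser07}).
For K3 surfaces, Elsenhans--Jahnel \cite[Proposition 4.5]{EJ14} use primes $l$ that do not split in a field of endomorphisms to constrain Frobenius elements.
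\end{rem}

\section{Proof of the main theorem} \label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We keep the reductions of Section \ref{sec:Kulikov}.
By Lemma \ref{lem:finite} there is $g \in \Aut_K(X)$ such that $\zeta = \rho(g)$ has order $m$.

Suppose $\charac K = \charac k$.
Then $m$ is invertible in $k$, so $\overline\zeta$ also has order $m$.
Both assertions follow from Proposition \ref{prop:residue}.

Suppose $\charac K = 0$ and $\charac k = p > 0$.
Every element of $(\bZ/m\bZ)^*$ is represented by a positive integer prime to $pm$, so the primes $l \nmid pm$ generate this group.
By Proposition \ref{prop:congruence} the group equals $\{\pm 1\}$, whence $m \in \{1,2,3,4,6\}$.
In Type III the group is trivial, whence $m \in \{1,2\}$.
\end{proof}

\section{Application: Hodge endomorphism fields} \label{sec:application}

Assume again that $\charac K = 0$ and $\charac k = p > 0$.
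Descend $X$ to a finitely generated subfield $F \subset K$ and embed $\overline F$ in $\bC$.
Let $T \subset H^2(X_\bC,\bQ)$ be the orthogonal complement of the divisor classes, and $E$ its algebra of Hodge endomorphisms.
We use two known facts.
By Zarhin \cite[Theorems 1.5.1 and 1.6]{Zar83}, $E$ is a totally real field or a CM field,
and its maximal totally real subfield $E^+$ consists of self-adjoint operators.
By Deligne, Hodge classes on $X_\bC \times X_\bC$ are absolute Hodge,
so their $l$-adic realizations are fixed by an open subgroup of $\Gal(\overline F/F)$ \cite[I.2.9, II.6.25 and II.6.26]{DMOS82}.

\begin{thm} \label{thm:E}
If $X_0$ is of Type II, then $E$ is $\bQ$ or an imaginary quadratic field.
If $X_0$ is of Type III, then $E = \bQ$.
\end{thm}

Matsumoto deduced this from the Hodge conjecture for $X \times X$ \cite[Theorem 1.3]{Mat16}.
A proof of that case of the Hodge conjecture is claimed in the recent preprint \cite{Ope26}, which we do not use.

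\begin{proof}
Let $l \neq p$.
Since $N$ is skew and kills divisor classes, $V$ is contained in $T \otimes \bQ_l$ and equals $N(T \otimes \bQ_l)$.
Each element of $E$ commutes with a power of $\sigma$, hence with $N$, so $E$ acts on $V$.
An element $e \in E^+$ is self-adjoint for $\psi$.
Thus $\psi(ev,v) = \psi(v,ev) = -\psi(ev,v)$, and so $\psi(ev,v) = 0$, for all $v \in V$.
As $V$ is a plane, $e$ acts on it by a scalar.
Hence $E^+$ embeds in $\bQ_l$.
In Type III, the action on the line $\Image N^2$ embeds $E$ itself in $\bQ_l$.

It remains to note that a number field that embeds in $\bQ_l$ for all $l \neq p$ is $\bQ$.
This follows from the Chebotarev density theorem,
because a transitive permutation group on a finite set of at least two elements contains an element without fixed points.
\end{proof}

\end{document}
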